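\documentclass[aps,amssymb,amsmath,eqsecnum,onecolumn]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Nonvanishing interaction correction to the anomalous Hall conductivity of disordered magnetic films: Microscopic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the electron-electron interaction correction to the anomalous Hall conductivity of a two-dimensional metal, for impurities of arbitrary strength and range and for arbitrary $T\tau$. This correction has been argued to vanish for general symmetry reasons. We show that it does not, and that the known cancellation of logarithms relies on spin conservation. With Rashba or any other linear spin-orbit coupling, the triplet channel generically gives a $\ln T$ term in the Hall conductivity. We obtain its coefficient in closed form, to all orders in the Fermi liquid constant and in the phase shifts, for a spin splitting small compared with the Fermi energy. In the diffusive limit we find the full temperature dependence and a necessary and sufficient condition for the correction to vanish. The correction can be of the order of the conductance quantum, and can exceed the Hall conductivity of the noninteracting metal. When spin is conserved there is no logarithm, but Coulomb exchange still changes the skew scattering conductivity linearly in $T$.
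\end{abstract}

\maketitle

\section{Introduction}

A magnetic metal with spin-orbit coupling shows a Hall effect in zero magnetic field. The skew scattering, side jump and Berry phase contributions to this anomalous Hall (AH) effect are well understood for independent electrons \cite{RMP}. In a disordered film at low temperature one must add weak localization \cite{dugaev} and the electron-electron (e-e) interaction correction of Altshuler and Aronov \cite{AA}. Langenfeld and W\"olfle \cite{LW} found that the latter is absent from the AH conductivity for weak, short range skew scatterers, in agreement with measurements on Fe films \cite{BY}. Muttalib and W\"olfle (MW) \cite{MW} extended the calculation to strong, finite range scatterers. They also argued, from gauge invariance and mirror symmetry, that the correction vanishes exactly and in general.

This conclusion is widely used to interpret experiments \cite{mitra,CoZnMn}, although a large low temperature correction has been observed in HgCr$_2$Se$_4$ \cite{yang}. Li and Levchenko \cite{LL} later found a contribution from the Cooper channel, which varies as $\ln\ln T$ in two dimensions. Interaction effects on the intrinsic conductivity of clean systems have also been studied \cite{clean}. For the particle-hole channel of a disordered metal, the null result of MW has to our knowledge remained the accepted one.

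Here we replace the null result by a general formula, Eq.~(\ref{main}). It extends the theories of Zala, Narozhny and Aleiner \cite{ZNA} and of Gornyi and Mirlin \cite{GM}, which treat Born scatterers at arbitrary $T\tau$, to an arbitrary impurity $S$ matrix and to noncommuting exchange and spin-orbit fields. We draw three consequences from it.

First, if spin is not conserved, the AH conductivity has a logarithmic interaction correction, Eq.~(\ref{log}). It appears already at first order in the interaction, and in a model that has both symmetries invoked by MW. For weak Rashba coupling its coefficient is of order $e^2\Gamma/h$, where $\Gamma$ is the spin relaxation rate and $h$ the spin splitting.

Second, in the diffusive limit we obtain the correction for any linear spin-orbit field, any exchange field and any temperature, Eq.~(\ref{diff}). It vanishes identically if and only if the triplet interaction is absent or the exchange and spin-orbit fields are coplanar. It contains no small factor $1/\epsilon_F\tau$ or $h/\epsilon_F$.

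Third, in the spin conserving model of MW we confirm the absence of a logarithm. The exchange correction is nevertheless nonzero, and is given in the ballistic limit by Eq.~(\ref{ballistic}).

Section II defines the models, and Sections III and IV treat impurity scattering and the noninteracting conductivity. The general formula is derived in Section V, where we also examine the symmetry argument. The three consequences are worked out in Sections VI--VIII. Section IX discusses experiments and Section X concludes. Two pieces of algebra are given in the Appendix.

\section{Hamiltonian}

We set $\hbar=k_B=1$ and consider
\begin{equation}
H_1=\frac{k^2}{2m}+\frac12({\bf h}+v_i{\bf b}_i)\cdot\bm\sigma+\sum_jV({\bf r}-{\bf R}_j),
\qquad {\bf v}=\frac{\bf k}{m}.
\end{equation}
The exchange field ${\bf h}$ is static, and $h=|{\bf h}|$ is the spin splitting including its Stoner enhancement. The spin space vectors ${\bf b}_x,{\bf b}_y$ describe a general linear spin-orbit coupling, and we define
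\begin{equation}
\bm\beta={\bf b}_x\times{\bf b}_y .
\end{equation}
The Rashba term $\alpha(\sigma_xk_y-\sigma_yk_x)$ has ${\bf b}_x=-b\hat{\bf y}$, ${\bf b}_y=b\hat{\bf x}$ and $\bm\beta=b^2\hat{\bf z}$, with $b=2m\alpha$.

The impurities are dilute, identical and rotationally symmetric, with density $n_{imp}$. Each is described by its $S$ matrix on the Fermi circle. On the harmonic $e^{il\varphi}$ this has the eigenvalue
\begin{equation}
S_l=e^{2i\delta_l}=\frac{1-i\bar V_l}{1+i\bar V_l},
\end{equation}
where $\bar V_l$ is the dimensionless potential of Ref.~\cite{MW}. Any finite number of phase shifts may be nonzero, and their size is unrestricted. We treat two models.

{\it Model A (spin precession).} The impurities are spin independent, with $\delta_l=\delta_{-l}$. The vectors ${\bf h},{\bf b}_x,{\bf b}_y$ are arbitrary, subject to $h,v_F|{\bf b}_i|\ll\epsilon_F$. In addition to the Coulomb interaction we keep the triplet interaction $(F/4N)(\psi^\dagger\bm\sigma\psi)^2$ at small momentum transfer. Here $N=m/2\pi$ is the density of states per spin, and $F>-1$ is the Landau parameter $F_0^\sigma$, taken to be angle independent as in Ref.~\cite{ZNA}. To first order in the screened interaction, $F$ represents the Hartree diagrams and is negative.

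{\it Model B (skew scattering).} This is the model of MW. Here ${\bf b}_i=0$, ${\bf h}\parallel\hat{\bf z}$, and each spin band has its own $v_F$ and its own phase shifts, with $\delta_l\neq\delta_{-l}$. We consider Coulomb exchange in this model.

We work to leading order in $1/\epsilon_F\tau$ and $T/\epsilon_F$ and neglect inelastic collisions, as in Refs.~\cite{ZNA,GM}. The products $T\tau$ and $h\tau$ are arbitrary. For any tensor $X_{ij}$ we write
\begin{equation}
X_H=\tfrac12(X_{xy}-X_{yx}),\qquad X_c=\tfrac12(X_{xx}+X_{yy})+iX_H .
\end{equation}

\section{Impurity scattering: $S$ matrix formulation}

\subsection{Quasiclassical functional}

We decouple the interactions with a field $\Phi=\Phi_0+\bm\Phi\cdot\bm\sigma$ and apply a uniform vector potential ${\bf A}(t)$, where $t$ is imaginary time. The electrons then move in the field
\begin{equation}
W=\tfrac12({\bf h}+v_i{\bf b}_i)\cdot\bm\sigma+\Phi-e{\bf v}\cdot{\bf A}.
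\end{equation}
The quasiclassical Green's function $g({\bf r},\varphi)=O\Lambda O^{-1}$ is a matrix in spin and in the Matsubara frequency $\epsilon$, with $\Lambda={\rm sgn}\,\epsilon$. The noncrossing impurity diagrams are generated by \cite{quasi}
\begin{equation}
{\cal A}=-\pi N\int d^2r\,\big\langle\tr\Lambda O^{-1}(\epsilon+{\bf v}\cdot\nabla+iW)O\big\rangle
-n_{imp}\int d^2r\,\Tr\ln(1+i\bar Vg).
\label{functional}
\end{equation}
Brackets denote the average over $\varphi$. The trace $\Tr$ also runs over functions on the Fermi circle, on which $g$ acts by multiplication. In Model B there is one such functional for each band, and ${\bf h}$ drops out.

To verify Eq.~(\ref{functional}), vary $O$. This gives the Eilenberger equation ${\bf v}\cdot\nabla g+[\epsilon+iW+i\Sigma,g]=0$, in which $\Sigma$ is $n_{imp}/\pi N$ times the forward element of the full scattering amplitude $(1+i\bar Vg)^{-1}\bar V$. Moreover $\delta{\cal A}/\delta W=-i\pi Ng$. The stationary value of ${\cal A}$ is therefore the averaged action of the fields $\Phi$ and ${\bf A}$, apart from the static susceptibility $2N$, which is added separately as usual.

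\subsection{Particle-hole propagator}

In blocks of positive and negative frequency we use the Riccati parametrization \cite{SM}
\begin{equation}
\frac{1-g}{2}=\binom{Z}{1}(1+\bar ZZ)^{-1}(\bar Z,\,1).
\end{equation}
The elements $Z_{\epsilon_1\epsilon_2}$ have $\epsilon_1>0>\epsilon_2$. For any operator $X$ on the Fermi circle let
\begin{equation}
X'=S^{-1}XS .
\end{equation}
Since $1+i\bar Vg=(1+i\bar V)[1+(S-1)(1-g)/2]$, the impurity term is, up to a constant,
\begin{equation}
n_{imp}\Tr\big[\ln(1+\bar ZZ)-\ln(1+\bar Z'Z)\big].
\label{imp}
\end{equation}
Its quadratic part defines the collision operator $C$:
\begin{equation}
\langle\bar zCz\rangle=w\Tr(\bar zz-\bar z'z),\qquad w=\frac{n_{imp}}{2\pi N}.
\label{C}
\end{equation}
The eigenvalue of $C$ on $e^{ik\varphi}$ is
\begin{equation}
c_k=w\sum_l(1-S_l^*S_{l+k}).
\label{ck}
\end{equation}
In Model A the $c_k$ are real. The transport time is then $\tau=1/c_1$, and $D=v_F^2\tau/2$.

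At ${\bf A}=0$ and to second order in $Z$ and $\Phi$,
\begin{align}
{\cal A}&=2\pi N\sum_{\bf q}\big\langle\tr[\bar Z(\epsilon_1-\epsilon_2+L)Z+i\bar Z\Phi_{+-}+i\Phi_{-+}Z]\big\rangle ,
\label{quad}\\
L&=i{\bf v}\cdot{\bf q}+i({\bf h}+v_i{\bf b}_i)\cdot\hat{\bf s}+C .
\label{L}
\end{align}
On the triplet components of $Z$, $(\hat s_a)_{bc}=-i\varepsilon_{abc}$. On the singlet component, and in Model B, $\hat{\bf s}=0$. The particle-hole propagator is $R(\omega)=(\omega+L)^{-1}$.

\subsection{Screened interaction}

Let $|\omega)$ be the frequency matrix with entry 1 on each of the $\omega/2\pi T$ pairs with $\epsilon_1-\epsilon_2=\omega>0$, and 0 elsewhere. The Fourier component $\Phi_\omega$ is a source for $Z$ proportional to $|\omega)$. If ${\cal L}$ denotes the kernel of the term $\bar ZZ$, eliminating $Z$ gives the polarization operator
\begin{equation}
\Pi=2N-4\pi NT\,\big\langle(\omega|{\cal L}^{-1}|\omega)\big\rangle .
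\label{Pi}
\end{equation}
Brackets around an operator mean its matrix element between constant functions of $\varphi$. At ${\bf A}=0$ this is $\Pi=2N(1-\omega\langle R\rangle)$. The screened triplet interaction, multiplied by $2N$, is the $3\times3$ matrix
\begin{equation}
U=F\big[1+F(1-\omega\langle R\rangle)\big]^{-1}.
\label{U}
\end{equation}
For the singlet, $F$ is replaced by $4\pi e^2N/q$. In Model B the formulas below hold for each band with $U=NV_c({\bf q},\omega)$, where $V_c$ is the dynamically screened Coulomb interaction.

\section{Conductivity tensor without interaction}

Take ${\bf A}={\bf A}^+e^{-i\Omega t}+{\bf A}^-e^{i\Omega t}$ with $\Omega>0$. The conductivity is defined by the term $(\Omega/T)A_i^-\sigma_{ij}A_j^+$ of the action per unit area.

We remove the terms linear in $Z$ by an angle dependent version of the phase rotation of Ref.~\cite{KA},
\begin{equation}
g\to e^{i\xi}ge^{-i\xi},\qquad \xi=\xi^+(\varphi)e^{-i\Omega t}+\xi^-(\varphi)e^{i\Omega t}.
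\end{equation}
In both models $\xi$ commutes with $W$. In the first term of Eq.~(\ref{functional}) the rotation replaces $-e{\bf v}\cdot{\bf A}^\pm$ by $a^\pm=-e{\bf v}\cdot{\bf A}^\pm\pm\Omega\xi^\pm$. In the second it replaces $S$ by $SY$, where
\begin{equation}
Y=e^{-i\xi'}e^{i\xi}=1-i\theta+\dots,\qquad\theta=\xi'-\xi .
\end{equation}
Equation (\ref{imp}) becomes
\begin{equation}
n_{imp}\Tr\big[\ln(1+\bar ZZ)-\ln(Y_{--}+\bar Z'Y_{+-}+Y_{-+}Z+\bar Z'Y_{++}Z)\big].
\label{impY}
\end{equation}
By Eq.~(\ref{C}), $w\Tr\bar z'\theta=\langle\bar zC\xi\rangle$ and $w\Tr\theta z=-\langle\xi Cz\rangle$. The linear terms therefore cancel if $a^++C\xi^+=0$ and $a^--C^T\xi^-=0$. The solution is
\begin{equation}
\xi^+=e\ell_jA_j^+,\quad\xi^-=-e\tilde\ell_iA_i^-,\qquad
\ell_j=(\Omega+C)^{-1}v_j,\quad\tilde\ell_i=(\Omega+C^T)^{-1}v_i .
\end{equation}
The current carried by $g=e^{i\xi}\Lambda e^{-i\xi}$ gives $\sigma_{ij}=e^2N\langle v_i\ell_j\rangle$ per spin. In the dc limit,
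\begin{equation}
\sigma_c=\sigma_{xx}+i\sigma_{xy}=\frac{e^2Nv_F^2}{2c_1}.
\label{drude}
\end{equation}
In Model B this is the skew scattering conductivity of MW. In Model A it is real, so the noninteracting Hall effect lies beyond quasiclassical accuracy. This agrees with Refs.~\cite{nunner,ado}.

\section{Interaction correction to the conductivity tensor}

The Gaussian integral over $\Phi$ adds $\sum_{\omega>0,{\bf q}}\tr\ln(1+V_0\Pi)$ to the action, where $V_0$ is the bare interaction. We need its term of order $A^-A^+$, and hence the kernel ${\cal L}$ to that order.

\subsection{Current vertices}

The part of Eq.~(\ref{impY}) that is bilinear in $\bar Z$ and $Z$ is
\begin{equation}
n_{imp}\Tr\big[\bar ZZ-Y_{--}^{-1}\bar Z'(Y_{++}-Y_{+-}Y_{--}^{-1}Y_{-+})Z\big].
\label{bilinear}
\end{equation}
The terms $ZZ$ and $\bar Z\bar Z$ start at orders $(A^-)^2$ and $(A^+)^2$ and are not needed.

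To first order in $\xi$, Eq.~(\ref{bilinear}) gives $in_{imp}\Tr(\bar Z'\theta_{++}Z-\theta_{--}\bar Z'Z)$. Equation (\ref{C}) implies
\[
w\Tr\bar z'\theta z=w\Tr\theta\bar z'z=\langle\bar z[C,\xi]z\rangle ,
\]
where $\xi$ acts by multiplication. Adding the contribution of $a^\pm$, we find the first order kernel
\begin{align}
{\cal L}_1&=-ie\,(A_j^+J_j\,{\cal T}+A_i^-\tilde J_i\,{\cal T}^T),\\
J_j&=v_j-\Omega\ell_j-[C,\ell_j],\qquad
\tilde J_i=v_i-\Omega\tilde\ell_i+[C,\tilde\ell_i].
\label{J}
\end{align}
Here $({\cal T}Z)_{\epsilon_1\epsilon_2}=Z_{\epsilon_1-\Omega,\epsilon_2}-Z_{\epsilon_1,\epsilon_2+\Omega}$, and elements of $Z$ outside the $(+-)$ block are zero.

The matrix ${\cal T}|\omega)$ lives on the pairs with $\epsilon_1-\epsilon_2=\omega+\Omega$. Its entries are $-1$ for $\epsilon_1<\min(\omega,\Omega)$, $+1$ for $\epsilon_1>\max(\omega,\Omega)$, and 0 in between. With $\mu=\min(\omega,\Omega)/2\pi T$ it follows that
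\begin{equation}
(\omega+\Omega|{\cal T}|\omega)=0,\qquad{\cal T}^T|\omega)=0,\qquad(\omega|{\cal T}^T{\cal T}|\omega)=2\mu .
\label{count}
\end{equation}

The second order kernel is evaluated in Appendix A. It is
\begin{equation}
(\omega|{\cal L}_2|\omega)=2\mu e^2A_i^-A_j^+K_{ij},\qquad
\langle\bar zK_{ij}z\rangle=\frac w2\Tr\big([\ell_j,\bar z'][\tilde\ell_i',z]\big).
\label{K}
\end{equation}
This vertex contains all orders of scattering from one impurity.

We will need its dc eigenvalues. The combination $K_c$ commutes with rotations. It equals one half of Eq.~(\ref{K}) with $\ell_j\to v_Fe^{i\varphi}/c_1$ and $\tilde\ell_i\to v_Fe^{-i\varphi}/c_1$. The operator $(e^{ik\varphi})'$ takes harmonic $l$ to harmonic $l+k$ with the factor $S_lS_{l+k}^*$. Taking the trace in this basis gives
\begin{equation}
K_c\,e^{-ik\varphi}=\frac{wv_F^2}{4c_1^2}X_k\,e^{-ik\varphi},\qquad
X_k=\sum_lS_{l-k+1}S_l^*\,|p_{l-k}-p_l|^2,\qquad p_l=S_{l+1}S_l^* .
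\label{Xk}
\end{equation}

\subsection{General formula}

By Eq.~(\ref{count}), $\Pi$ does not change to first order in ${\bf A}$. To second order, Eq.~(\ref{Pi}) gives
\begin{equation}
\delta\Pi=4Ne^2\min(\omega,\Omega)A_i^-A_j^+\langle R(\omega){\cal M}_{ij}R(\omega)\rangle,\qquad
{\cal M}_{ij}=\tilde J_iR(\omega+\Omega)J_j+K_{ij}.
\end{equation}
The action changes by $\sum\tr U\delta\Pi/2N$. With $\int_q=\int d^2q/(2\pi)^2$ we obtain
\begin{equation}
\delta\sigma_{ij}(\Omega)=\frac{2e^2T}{\Omega}\sum_{\omega>0}\min(\omega,\Omega)\,\Psi_{ij}(\omega,\Omega),\qquad
\Psi_{ij}=\int_q\tr\big[U\langle R{\cal M}_{ij}R\rangle\big].
\label{main}
\end{equation}
The trace now runs over the singlet and triplet components in Model A, and over the bands in Model B.

The sum equals $\sum_{\omega>0}\omega[\Psi(\omega,\Omega)-\Psi(\omega+\Omega,\Omega)]$, which is analytic for ${\rm Re}\,\Omega>0$. The dc limit is therefore
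\begin{equation}
\delta\sigma_{ij}=-2e^2T\sum_{\omega>0}\omega\,\partial_\omega\Psi_{ij}(\omega,0)
\;\xrightarrow{\,T\to0\,}\;\frac{e^2}{\pi}\int_0^\infty d\omega\,\Psi_{ij}(\omega,0).
\label{dc}
\end{equation}
From now on $\Omega=0$. For Born scatterers and $\hat{\bf s}=0$, the isotropic part of $\langle R{\cal M}_{ij}R\rangle$ reduces to $-v_F^2$ times the zero field kernel in Eq.~(2.38) of Ref.~\cite{GM}, which was obtained diagrammatically.

\subsection{Singular contributions}

A logarithm in Eq.~(\ref{dc}) requires $\Psi\propto1/\omega$. Let $|0\rangle$ and $\langle0|$ be the right and left eigenvectors of an isolated slow mode of $L$, with eigenvalue $\lambda_0\simeq\Gamma+Dq^2$. Then $R=|0\rangle\langle0|/(\omega+\lambda_0)+R_{reg}$.

The vectors $\ell_j$ and $\tilde\ell_i$ commute with $L-C$, so $C$ may be replaced by $L$ in Eq.~(\ref{J}). Hence
\begin{equation}
\langle0|J_j|0\rangle=\langle0|\tilde J_j|0\rangle=\langle0|v_j|0\rangle=-i\,\partial\lambda_0/\partial q_j .
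\end{equation}
The term of $\langle R{\cal M}_{ij}R\rangle$ with three poles is thus $-4D^2q_iq_j/(\omega+\lambda_0)^3$. For the Coulomb singlet, $U=(\omega+Dq^2)/Dq^2$, it gives the standard $\delta\sigma_{xx}=(e^2/2\pi^2)\ln T\tau$. It is symmetric in $i,j$ and gives no Hall effect.

For bounded $U$, terms with at most one pole are less singular than $1/\omega$. So are terms with poles in the middle propagator and in one outer propagator, since they carry a factor $\partial\lambda_0/\partial q_j\propto q$. Only the term with poles in the two outer propagators remains:
\begin{equation}
\Psi_H\simeq m_H\int_q\frac{U_{00}}{(\omega+\lambda_0)^2},\qquad
m_{ij}=\langle0|\tilde J_iR_{reg}J_j+K_{ij}|0\rangle\Big|_{q=\omega=0},
\label{mH}
\end{equation}
where $U_{00}$ is the projection of $U$ on the slow mode.

Now $J_j$ annihilates constants on its right, $\tilde J_i$ annihilates them on its left, and $K_{ij}$ does both. For a conserved density, $|0\rangle$ and $\langle0|$ are constant at $q=0$. Each end of $\langle R{\cal M}_{ij}R\rangle$ then supplies a factor $q$, which also compensates the $1/q^2$ of the Coulomb interaction, and only the three-pole term is singular. In particular, Model B has no logarithm in $\sigma_H$, as found in Refs.~\cite{LW,MW}. If spin is not conserved, the slow spin mode depends on $\varphi$ even at $q=0$, and $m_H$ need not vanish.

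\subsection{Role of symmetry}

The argument of MW has two steps. Gauge invariance is used to make the kernel of order $q^2$. Mirror symmetry is then used to make the Hall kernel proportional to $q_xq_y$, so that it integrates to zero.

The first step applies only to a field that couples to a conserved density. A uniform triplet field modulates the spin splitting, and it cannot be gauged away when spin-orbit coupling flips spins.

The second step does not follow from the symmetry. The mirror reflection also reverses the magnetization, so it requires only that the Hall kernel change sign under $(q_x,h_z)\to(-q_x,-h_z)$. An odd function of $h_z$ times any function of $|{\bf q}|$ satisfies this condition. The Rashba model with ${\bf h}\parallel\hat{\bf z}$ has this symmetry, and we show below that its correction is nonzero.

The other channels cannot cancel the triplet term in Model A. The singlet part of Eq.~(\ref{main}) does not depend on ${\bf h}$. The quasiclassical Cooperon contains the fields in the combination ${\bf h}\cdot(\bm\sigma_1-\bm\sigma_2)+v_i{\bf b}_i\cdot(\bm\sigma_1+\bm\sigma_2)$. Interchanging the two spins reverses ${\bf h}$, while it leaves the pairing interaction and the weak localization trace unchanged. All these contributions are therefore even in ${\bf h}$ at our order, and by the Onsager relation they have no Hall part.

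\section{Logarithmic correction at arbitrary $h\tau$}

Consider Model A with weak spin-orbit coupling,
\begin{equation}
\frac{D|{\bf b}_i|^2}{1+h^2\tau^2}\ll\omega_c\equiv\min(h,1/\tau).
\end{equation}
The only slow triplet mode is then the spin component along ${\bf h}$. We choose this direction as the spin axis $\hat{\bf z}$ and define $B_i={\bf b}_i\cdot\hat{\bf s}$ and $R_k=(c_k+ih\hat s_z)^{-1}$. At $q=0$, first order perturbation theory in Eq.~(\ref{L}) gives
\begin{equation}
|0\rangle=(1-iR_1v_kB_k)\,\hat{\bf z},\qquad\langle0|=\hat{\bf z}^T(1-iv_lB_lR_1).
\label{mode}
\end{equation}
We have $B_k\hat{\bf z}=i{\bf b}_k\times\hat{\bf z}$, and $i\hat s_z$ acts as $-\hat{\bf z}\times$. For any real rational function $\phi$ this gives
\begin{equation}
\hat{\bf z}^TB_l\,\phi(ih\hat s_z)B_k\hat{\bf z}={\bf b}_l^\perp\cdot{\bf b}_k^\perp\,{\rm Re}\,\phi(ih)+\varepsilon_{lk}\,\beta_z\,{\rm Im}\,\phi(ih),
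\label{spin}
\end{equation}
where $\perp$ denotes the part perpendicular to ${\bf h}$. In particular, the eigenvalue at $q=0$ is the D'yakonov-Perel' rate
\begin{equation}
\Gamma=\frac{D\,(|{\bf b}_x^\perp|^2+|{\bf b}_y^\perp|^2)}{1+h^2\tau^2}.
\end{equation}

The constant parts of Eq.~(\ref{mode}) are annihilated by the vertices. To order $b^2$ we may therefore evaluate $R_{reg}$ in Eq.~(\ref{mH}) at ${\bf b}_i=0$, where it equals $R_k$ on the harmonics $\pm k$. Let $r=c_2/c_1$ and $t_{jk}=v_jv_k/v_F^2-\delta_{jk}/2$. Since $\ell_j=\tilde\ell_j=\tau v_j$,
\begin{equation}
J_jv_k=\tilde J_j^Tv_k=(2-\tau C)\,v_jv_k=v_F^2\,[\delta_{jk}+(2-r)t_{jk}].
\end{equation}
Using $\langle t_{li}t_{jk}\rangle=(\delta_{lj}\delta_{ik}+\delta_{lk}\delta_{ij}-\delta_{li}\delta_{jk})/8$, we get
\begin{equation}
\tfrac12\varepsilon_{ij}\langle v_l\tilde J_iR_{reg}J_jv_k\rangle=\tfrac12\varepsilon_{lk}\,v_F^4\,\big[R_0-(1-r/2)^2R_2\big].
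\label{JRJ}
\end{equation}

For the vertex $K$, the reflection $\varphi\to-\varphi$ preserves $K_{xx}+K_{yy}$ and reverses $K_H$. Hence $iK_H$ is the part of Eq.~(\ref{Xk}) that is odd in $k$. With $d_l=p_l-p_{l-1}$ one has $X_1=\sum_l|d_l|^2$ and $X_{-1}=-\sum_ld_l^2$. The symmetry $\delta_l=\delta_{-l}$ gives $d_{-l}=-d_l^*$, so that $X_1-X_{-1}=2\sum_l({\rm Re}\,d_l)^2$. It follows that
\begin{equation}
\langle v_lK_Hv_k\rangle=\tfrac12\varepsilon_{lk}\,v_F^4\tau\kappa,\qquad
\kappa=\frac{\sum_l[\sin^2(\delta_{l+1}-\delta_l)-\sin^2(\delta_l-\delta_{l-1})]^2}{2\sum_l\sin^2(\delta_{l+1}-\delta_l)} .
\label{kappa}
\end{equation}
The parameter $\kappa$ vanishes in the Born limit.

Combining Eqs.~(\ref{mode}), (\ref{spin}), (\ref{JRJ}) and (\ref{kappa}), and writing $x=h\tau$, we find
\begin{equation}
m_H=-4D^2\tau\beta_z\,{\rm Im}\left\{\frac{1}{(1+ix)^2}\left[\frac1{ix}-\frac{(1-r/2)^2}{r+ix}+\kappa\right]\right\}
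=\frac{4D^2\beta_z}{h(1+x^2)}\,f(x),
\end{equation}
where
\begin{equation}
f(x)=\frac{1}{1+x^2}\left[1-(1-2\kappa)x^2-\Big(1-\frac r2\Big)^2\,\frac{x^2(1+2r-x^2)}{r^2+x^2}\right].
\label{f}
\end{equation}

By Eq.~(\ref{U}), $U_{00}=F(\omega+\lambda_0)/[\omega+(1+F)\lambda_0]$. The integral in Eq.~(\ref{mH}) is then
\begin{equation}
\Psi_H\simeq\frac{m_H}{4\pi D\omega}\ln\frac{\omega+\Gamma}{\omega/(1+F)+\Gamma},\qquad\omega\ll\omega_c .
\end{equation}
Inserting this in Eq.~(\ref{dc}) gives, for $T\ll\omega_c$ and up to a nonsingular term,
\begin{equation}
\boxed{\;\delta\sigma_H=\frac{e^2}{\pi^2}\,\frac{D\,{\bf h}\cdot({\bf b}_x\times{\bf b}_y)}{h^2(1+h^2\tau^2)}\,f(h\tau)\,\ln(1+F)\,\ln\frac{\omega_c}{\max(T,\Gamma)}\;}
\label{log}
\end{equation}
The strength and range of the impurities enter only through $\tau$, $r$ and $\kappa$. The function $f$ is rational and $f(0)=1$. For any impurity, it can therefore vanish only at isolated values of $h\tau$.

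For Rashba coupling and perpendicular magnetization, Eq.~(\ref{log}) reads
\begin{equation}
\delta\sigma_{xy}=\frac{e^2}{2\pi^2}\,\frac\Gamma h\,f(h\tau)\,\ln(1+F)\,\ln\frac{\omega_c}{\max(T,\Gamma)} .
\label{logR}
\end{equation}
Point impurities have $r=1$ and $\kappa=\frac12\sin^2\delta_0$. In this case $f$ goes from 1 at $h\tau\ll1$ to $\sin^2\delta_0-\frac34$ at $h\tau\gg1$.

\section{Diffusive limit}

\subsection{Arbitrary spin-orbit field}

We now take $T$, $h$ and $v_F|{\bf b}_i|$ small compared with $1/\tau$, with no restriction on the ratios of $T$, $h$ and $D|{\bf b}_i|^2$. All three triplet modes are slow. They have the form $[1-i\tau v_i(q_i+B_i)]{\bf z}$ with constant ${\bf z}$, and on them $L$ reduces to the spin diffusion operator
\begin{equation}
L=D(q_i+B_i)^2+i{\bf h}\cdot\hat{\bf s}.
\end{equation}
Both $J_j$ and $\tilde J_j$ reduce to $-2iD(q_j+B_j)$. Terms containing $K$ or a fast mode have at least one pole fewer, and are smaller by a factor of order $(\omega+L)\tau$. The impurities thus enter only through $D$.

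Define $\gamma=-F/(1+F)$ and $\omega_F=(1+\gamma)\omega$. A subscript $F$ on a function of $\omega$ will mean its value at $\omega_F$. The matrix $U$ now commutes with $R$, and $UR^2=(R_F-R)/\omega$. Therefore
\begin{equation}
\Psi_{ij}=-\frac{4D^2}{\omega}\int_q\tr\big[(R_F-R)(q_i+B_i)R(q_j+B_j)\big].
\end{equation}
The term with two factors $R$ is symmetric in $i,j$. So is the sum of the terms with an explicit $q_i$ or $q_j$, because $R$ and $R_F$ commute. This leaves
\begin{equation}
\Psi_H=-\frac{2D^2}{\omega}\int_q\varepsilon_{ij}\tr[R_FB_iRB_j].
\label{trace}
\end{equation}

To evaluate the trace, write $(\omega+L)_{bc}=G_{bc}+\varepsilon_{bca}u_a$, with
\begin{equation}
G=\omega+Dq^2+D\sum_i(|{\bf b}_i|^2-{\bf b}_i{\bf b}_i^T),\qquad{\bf u}={\bf h}-2iDq_i{\bf b}_i .
\label{Gu}
\end{equation}
The determinant of $\omega+L$ is $\Delta=\det G+{\bf u}\cdot G{\bf u}$. With $\Gamma_3=D(|{\bf b}_x|^2+|{\bf b}_y|^2)$, Appendix B gives
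\begin{equation}
\Psi_H=4\gamma D^2\,({\bf h}\cdot\bm\beta)\int_q
\frac{(\omega+Dq^2+\Gamma_3)(\omega_F+Dq^2+\Gamma_3)-D^2|\bm\beta|^2-{\bf u}\cdot{\bf u}}{\Delta\,\Delta_F}.
\label{diff}
\end{equation}
Together with Eq.~(\ref{dc}), this is the Hall correction throughout the diffusive regime, to all orders in $F$. The momentum integral and the frequency sum converge without a cutoff.

\subsection{Condition for a vanishing correction}

For $T\gg h,\Gamma_3$ the integrand of Eq.~(\ref{diff}) becomes $(\omega+Dq^2)^{-2}(\omega_F+Dq^2)^{-2}$. Then $\Psi_H\propto\omega^{-3}$, and Eq.~(\ref{dc}) gives
\begin{equation}
\delta\sigma_H=\frac{3\zeta(3)}{4\pi^4}\,e^2\gamma\,\frac{D\,{\bf h}\cdot\bm\beta}{T^2}\int_0^\infty\frac{dy}{(y+1)^2(y+1+\gamma)^2}.
\label{highT}
\end{equation}
The integral is positive, so this is nonzero whenever $\gamma\,{\bf h}\cdot\bm\beta\neq0$. Conversely, Eq.~(\ref{diff}) vanishes when $\gamma\,{\bf h}\cdot\bm\beta=0$. We conclude that {\it in the diffusive limit of Model A, the interaction correction to the Hall conductivity vanishes at all temperatures if and only if}
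\begin{equation}
F\;{\bf h}\cdot({\bf b}_x\times{\bf b}_y)=0 .
\label{criterion}
\end{equation}
Examples with no correction are a Rashba film magnetized in its plane, and a film with equal Rashba and Dresselhaus couplings.

\subsection{Rashba coupling at zero temperature}

For Rashba coupling and ${\bf h}=h\hat{\bf z}$, let $\eta=h/Db^2$. At $T=0$ and to first order in $\gamma$, the two integrations reduce to one (Appendix B):
\begin{equation}
\delta\sigma_{xy}=\frac{\gamma e^2}{\pi^2}\,\eta\,{\cal K}(\eta),\qquad
{\cal K}(\eta)=\int_1^\infty da\left[\frac{a}{a(a^2-3a+4)+\eta^2(a+1)}-\frac1{a^2+\eta^2}\right].
\label{zeroT}
\end{equation}
The limits are
\begin{equation}
{\cal K}(0)=\frac{2}{\sqrt7}\Big(\frac\pi2+\arctan\frac1{\sqrt7}\Big)-1\approx0.46,\qquad
{\cal K}(\eta\gg1)\simeq-\frac{\ln\eta}{\eta^2}.
\end{equation}
The second limit reproduces Eq.~(\ref{logR}) at $h\tau\ll1$, which was derived without reducing $L$ to a diffusion operator.

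The correction thus changes sign as the spin splitting grows. It depends on disorder only through $\eta$, and for $h\sim Db^2$ it contains no small parameter other than $\gamma$.

\section{Skew scattering in the ballistic limit}

We return to Model B and take $T\tau\gg1$. The vertices $J$ and $\tilde J$ are of order $\tau^0$, whereas $K$ is of order $\tau$ and dominates. It acts on
\begin{equation}
\frac1{\omega+i{\bf v}\cdot{\bf q}}=\frac1Q\sum_k(-i\rho)^{|k|}e^{ik(\varphi-\varphi_q)},\qquad
Q=\sqrt{\omega^2+v_F^2q^2},\quad\rho=\frac{Q-\omega}{v_Fq}.
\end{equation}
Equation (\ref{Xk}) then gives, for each band,
\begin{equation}
\Psi_c=\frac{wv_F^2}{4c_1^2}\int_q\frac{U}{Q^2}\sum_k(-\rho^2)^{|k|}X_k .
\end{equation}
For $q$ below the inverse screening length, $U$ depends only on $\omega/q$. At $v_Fq\gg\omega$ it tends to the static value $\frac12$ for two occupied bands, and $\rho\to1$. Hence
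\begin{equation}
\Psi_c=\frac{wX}{16\pi c_1^2}\ln\frac{\epsilon_F}{\omega}+{\rm const},\qquad
X=\lim_{\rho\to1}\sum_k(-\rho^2)^{|k|}X_k .
\end{equation}

To find $X$, set $n=l-k$ in Eq.~(\ref{Xk}). The summand becomes
\[
2S_{n+1}S_l^*-S_{n+1}^2S_n^*\,S_{l+1}^*-S_n\,S_{l+1}S_l^{*2}.
\]
Each term is a function of $n$ times a function of $l$, and both functions equal 1 at large index. Since $\sum_k(-\rho^2)^{|k|}\to0$, we may subtract 1 from each function, after which the sums factorize. In terms of the backscattering amplitude $S_\pi=\sum_l(-1)^l(S_l-1)$,
\begin{equation}
X=-2|S_\pi|^2+S_\pi^*\sum_l(-1)^l(S_{l+1}^2S_l^*-1)-S_\pi\sum_l(-1)^l(S_{l+1}S_l^{*2}-1).
\label{X}
\end{equation}
With a smooth cutoff at $\epsilon_F$, the sum $T\sum_{\omega>0}1$ in Eq.~(\ref{dc}) equals a constant minus $T/2$. Using Eq.~(\ref{drude}), the temperature dependent part of the correction is
\begin{equation}
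\frac{\delta\sigma_{xx}+i\,\delta\sigma_{xy}}{\sigma_{xx}+i\sigma_{xy}}=-\frac{wX}{8c_1}\,\frac T{\epsilon_F},
\label{ballistic}
\end{equation}
where $\epsilon_F=mv_F^2/2$ refers to the band considered.

The short range impurities of MW have arbitrary $\delta_0$ and $\delta_{-1}=-\delta_1$, with all other phase shifts zero. To first order in $\delta_1$, Eqs.~(\ref{ck}) and (\ref{X}) give
\begin{equation}
c_1=4w\sin^2\!\delta_0\,(1+2i\delta_1),\qquad
X=-32\sin^2\!\delta_0\,\big[\cos^2\!\delta_0+i\delta_1(2-3\sin^2\!\delta_0)\big].
\end{equation}
Therefore
\begin{equation}
\frac{\delta\sigma_{xx}}{\sigma_{xx}}=\cos^2\!\delta_0\,\frac T{\epsilon_F},\qquad
\frac{\delta\sigma_{xy}}{\sigma_{xy}}=\frac{1+\cos^2\!\delta_0}{2}\,\frac T{\epsilon_F}.
\end{equation}
In the Born limit the first relation is the exchange term $\delta\sigma_{xx}=e^2T\tau/\pi$ of Ref.~\cite{ZNA}, which describes scattering from Friedel oscillations. This checks the sign and normalization of $K$. The second relation shows that the exchange correction to the AH conductivity is nonzero in the model of MW, for every impurity strength.

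\section{Relation to experiments}

According to Eq.~(\ref{logR}), the $\ln T$ slope of $\sigma_{xy}$ is smaller than that of $\sigma_{xx}$ by a factor of order $\Gamma/h$. This ratio is small in a strong ferromagnet, so our result does not conflict with the null result for Fe \cite{BY}. We make no quantitative statement about Fe, where $h\ll\epsilon_F$ fails, or about three-dimensional HgCr$_2$Se$_4$ \cite{yang}.

The correction is important when the spin splitting is weak, as in dilute magnetic quantum wells or proximity magnetized electron gases. For the Rashba model with Gaussian white noise disorder, $h\tau\gg1$ and $\epsilon_F\gg h,m\alpha^2$, the noninteracting Hall conductivity has magnitude $e^2hm\alpha^2/16\pi\epsilon_F^2$. This is Eq.~(8) of Ref.~\cite{ado} in our notation. For the same model at weak spin-orbit coupling, the coefficient of the logarithm in Eq.~(\ref{logR}) is that value multiplied, in magnitude, by
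\begin{equation}
\frac{48}{\pi}\,|\ln(1+F)|\,\frac{(\epsilon_F/h)^3}{h\tau}.
\end{equation}
The interaction term can therefore exceed the entire noninteracting AH conductivity.

In such systems a $\ln T$ term in $\sigma_{xy}$ is not by itself evidence of weak localization. The interaction mechanism can be recognized by the condition (\ref{criterion}), and by the change of sign between the logarithmic regime and the $T^{-2}$ regime of Eq.~(\ref{highT}).

\section{Summary and conclusion}

We have derived the leading interaction correction to the conductivity tensor for impurities of arbitrary strength and range, at arbitrary $T\tau$, in the presence of either spin precession or skew scattering. Its Hall part is not forced to vanish by symmetry.

The absence of a logarithm found in earlier work holds for fields that couple to conserved densities. Once spin-orbit coupling flips spins, the triplet channel gives the logarithm (\ref{log}), and in the diffusive limit the complete correction (\ref{diff}). With spin conserved, Coulomb exchange gives the linear term (\ref{ballistic}).

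We have not treated spin flip processes at $h\sim\epsilon_F$, spin waves of the ordered moments, or higher orders in $1/\epsilon_F\tau$.

\appendix

\section{Second order impurity vertex}

Let $Y_2$ be the part of $Y$ of order $A^-A^+$, which does not depend on time. To the required order,
\begin{align}
Y_{++}-Y_{+-}Y_{--}^{-1}Y_{-+}&=1-i\theta_{++}+Y_2+\theta_{+-}\theta_{-+},\\
Y_{--}^{-1}&=1+i\theta_{--}-Y_2-\theta_{--}\theta_{--}.
\end{align}
Insert $Z=z|\omega)$ and $\bar Z=\bar z(\omega|$ into the second term of Eq.~(\ref{bilinear}), and write $\theta^\pm=\xi^{\pm\prime}-\xi^\pm$. There are $n=\omega/2\pi T$ frequency pairs, and they contribute as follows.

The product $\theta_{+-}\theta_{-+}$ equals $\theta^+\theta^-$ on the $\mu$ pairs with $\epsilon_1<\Omega$. The product $\theta_{--}\theta_{--}$ contains $\theta^+\theta^-$ on all pairs, and $\theta^-\theta^+$ on the $n-\mu$ pairs with $\epsilon_2<-\Omega$. Each cross term between $\theta_{--}$ and $\theta_{++}$ shifts both frequencies by $\pm\Omega$, which is possible for $n-\mu$ pairs.

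The terms proportional to $n$ are those obtained for a time independent $\xi$. In that case $\Tr(Y^{-1}\bar z'Yz)=\Tr\bar z'z$, because $e^{i\xi}$ commutes with $z$ and $e^{i\xi'}$ with $\bar z'$. These terms therefore cancel. The terms proportional to $\mu$ are
\begin{align}
&\mu\Tr\big(\bar z'\theta^+\theta^-z+\theta^-\theta^+\bar z'z-\theta^-\bar z'\theta^+z-\theta^+\bar z'\theta^-z\big)\nonumber\\
&\qquad=\mu\Tr\big([\bar z',\theta^+][\theta^-,z]\big)
=-\mu e^2A_i^-A_j^+\Tr\big([\ell_j,\bar z'][\tilde\ell_i',z]\big).
\end{align}
Multiplying by $-n_{imp}/2\pi N=-w$ gives Eq.~(\ref{K}).

\section{Spin trace and zero temperature integral}

Write $[{\bf y}]_{bc}=\varepsilon_{bca}y_a$, and let ${\rm adj}\,G=G^{-1}\det G$. The inverse of $G+[{\bf u}]$ is
\begin{equation}
R=\big({\rm adj}\,G+{\bf u}{\bf u}^T-[G{\bf u}]\big)/\Delta .
\end{equation}
Its axial vector, $y_a=\varepsilon_{abc}R_{bc}$, is ${\bf y}=-2G{\bf u}/\Delta$. Using $\varepsilon_{ij}b_{ia}b_{jb}=\varepsilon_{abc}\beta_c$ and contracting two $\varepsilon$ symbols, we find
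\begin{align}
\varepsilon_{ij}\tr[R_FB_iRB_j]&=\bm\beta\cdot(R_F^T{\bf y}-R\,{\bf y}_F)\nonumber\\
&=\frac{2}{\Delta\Delta_F}\,\bm\beta\cdot\big[({\rm adj}\,G)G_F-({\rm adj}\,G_F)G+\gamma\omega\,{\bf u}\cdot{\bf u}\big]{\bf u}.
\label{B2}
\end{align}
In the second line we used $G_F-G=\gamma\omega$, and the two vector products of $G{\bf u}$ with $G_F{\bf u}$ cancel.

The eigenvalues of $G$ are $g_a=\omega+Dq^2+\Gamma_a$. The third belongs to the eigenvector $\bm\beta$. By Eq.~(\ref{Gu}) the other two obey $\Gamma_1+\Gamma_2=\Gamma_3$ and $\Gamma_1\Gamma_2=D^2|\bm\beta|^2$. On $\bm\beta$, the first two terms in the bracket of Eq.~(\ref{B2}) therefore give
\begin{equation}
g_1g_2\,g_{3F}-g_{1F}\,g_{2F}\,g_3=\gamma\omega\,(D^2|\bm\beta|^2-g_3\,g_{3F}).
\end{equation}
Finally $\bm\beta\cdot{\bf u}=\bm\beta\cdot{\bf h}$. Substitution in Eq.~(\ref{trace}) yields Eq.~(\ref{diff}).

For the Rashba model we measure energies in units of $Db^2$, and put $s=Dq^2$ and $a=\omega+s+1$. To first order in $\gamma$ we may set $\omega_F=\omega$ in the integrand. Equations (\ref{dc}) and (\ref{diff}) then give $\delta\sigma_{xy}=\gamma e^2\eta{\cal K}/\pi^2$, with
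\begin{equation}
{\cal K}=\int_1^\infty da\int_0^{a-1}ds\,\frac{a^2+2a+4s-\eta^2}{(\Delta_0-4as)^2},\qquad\Delta_0=(a+1)(a^2+\eta^2).
\end{equation}
Let $\Delta_1=\Delta_0-4a(a-1)$ and $P=2a^2+3a+\eta^2/a$. The inner integral is
\begin{equation}
\frac{P}{4a}\Big(\frac1{\Delta_1}-\frac1{\Delta_0}\Big)-\frac1{4a^2}\ln\frac{\Delta_0}{\Delta_1}.
\end{equation}
We integrate the logarithm by parts, with no boundary terms, and use
\begin{equation}
P+\partial_a\Delta_1=\frac{\Delta_1}{a}+4a^2,\qquad P+\partial_a\Delta_0=\frac{\Delta_0}{a}+4a(a+1).
\end{equation}
The integrand becomes $a/\Delta_1-(a+1)/\Delta_0$, which is Eq.~(\ref{zeroT}).

\end{document}
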